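\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathscr E}}
\def\ZZ{{\mathcal Z}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\BB{{\mathcal B}}
\def\PP{{\mathcal P}}
\def\YY{{\mathcal Y}}
\def\Mh{{\mathfrak M_h}}
\def\e{\varepsilon}
\def\d{\delta}
\def\s{\sigma}
\def\vt{\vartheta}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cartan type estimates for prescribed masses]
{Singular potentials of charges with prescribed masses:\\ sharp Cartan type estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, up to a constant factor, the largest Hausdorff content of the set where the $s$-Riesz transform, $0<s<d$, exceeds a given level, when the masses of the charges are prescribed and their positions are free. The gauge function and the finite or infinite list of masses are arbitrary. We solve the same problem for every homogeneous kernel that is Lipschitz on the unit sphere, and our upper bound holds for the $r$-variation of the truncated transforms. As an application, we describe exactly the coefficients for which $\sum c_j/(z-z_j)$ has a principal value outside a set of zero length, wherever the poles are.
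\end{abstract}

\maketitle

\section{Introduction}

Suppose that we are given a list of masses and may place them anywhere in $\R^d$. How large can we make the set on which their singular potential exceeds $P$? In this paper we answer this question, with the size measured by an arbitrary Hausdorff content $M_h$.

The problem goes back to Macintyre and Fuchs \cite{MF}, who considered $N$ unit charges and the Cauchy kernel. For $h(t)=t$ the correct order $N\sqrt{\log N}/P$ was found by Anderson and Eiderman \cite{AnE}, and general gauge functions were treated in \cite{E}. The closest earlier result is Theorem~4.1 of Eiderman, Nazarov and Volberg \cite{ENV}. It gives the best estimate for the $s$-Riesz transform, $0<s<d$, in terms of the number of charges and their total mass. Its sharpness was revisited in \cite{EV}, and the $L^2$ estimate behind it was extended to antisymmetric kernels in \cite{AdE}.

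The estimate of \cite{ENV} is attained for equal masses. For other masses it may be far from the truth, and for infinitely many charges it gives nothing in the most important case $h(t)=t^s$. We obtain an estimate that is sharp for \emph{each} list of masses separately.

The main difficulty is that the contributions of charges of very different sizes do not simply add up. For $h(t)=t^s$ and $m_1\ge m_2\ge\dots$, the natural guess $P^{-1}\sum m_j\sqrt{\log(j+1)}$ turns out to be false: the true answer may contain an additional triple logarithm (Example~\ref{ex45}).

\section{Definitions and notation}

Throughout, $0<s<d$ and $r>2$. A \emph{kernel} is a function $K:\R^d\setminus\{0\}\to\R^l$, not identically zero, which is homogeneous of degree $-s$ and Lipschitz on the unit sphere. The main example is the Riesz kernel $x/|x|^{s+1}$. For a complex Borel measure $\nu$ of finite variation $\|\nu\|$, put
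$$
T_\e\nu(x)=\int_{|y-x|>\e}K(y-x)\,d\nu(y),\qquad T_*\nu=\sup_{\e>0}|T_\e\nu|,
$$
$$
V_r\nu(x)=\sup_{0<\e_0<\dots<\e_m}\Big(\sum_{j}|T_{\e_j}\nu(x)-T_{\e_{j-1}}\nu(x)|^r\Big)^{1/r},
$$
and let $T\nu(x)=\lim_{\e\to0}T_\e\nu(x)$ when the limit exists. The sets on which $|T\nu|$, $T_*\nu$ and $V_r\nu$ exceed $P$ are denoted by
$$
\ZZ(\nu,P)\subset\ZZ^*(\nu,P)\subset\ZZ^r(\nu,P).
$$
The last set is open. Indeed, $T_\e\nu(x)$ is right continuous in $\e$, so in the definition of $V_r\nu(x)$ it suffices to use spheres of zero $|\nu|$-measure, and for such radii $T_\e\nu$ is continuous at $x$.

We call $\nu'$ a \emph{rearrangement} of $\nu$ if $\|\nu'\|=\|\nu\|$ and the atoms of $|\nu'|$ and $|\nu|$ have the same masses, counted with multiplicity.

As in \cite{ENV}, a \emph{gauge function} is an increasing homeomorphism $h$ of $[0,\infty)$ such that $h(t)/t^d$ is non-increasing, and $M_h(G)$ is the infimum of $\sum h(t_j)$ over all countable coverings of $G$ by balls $B(x_j,t_j)$. Positive constants $c,C$, and those implicit in $\asymp$, depend only on $d,s,r,K$ unless indicated otherwise. The expectation is denoted by $\E$.

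Besides Doob's maximal inequality, we use two classical results.

\smallskip
\noindent\emph{Frostman's theorem} (\cite[Section~II]{Ca}; for unbounded sets see also the end of Section~9 in \cite{ENV}). If $G$ is open and $M_h(G)>C_d\lambda$, then $G$ carries a probability measure $\mu$ with $\mu(B(x,t))\le h(t)/\lambda$ for all $x,t$. In the opposite direction, this growth condition obviously implies $M_h(F)\ge\lambda\mu(F)$ for Borel sets $F$.

\smallskip
\noindent\emph{L\'epingle's inequality} \cite{Le}. For a sequence $(a_n)$ let
$$
\|(a_n)\|_v=\sup\Big(\sum_I\Big|\sum_{n\in I}a_n\Big|^r\Big)^{1/r},
$$
where the supremum is over finite families of disjoint finite intervals $I$ of indices. If $d_n$ are martingale differences, then $\E\|(d_n)\|_v^2\le C\sum\E d_n^2$.

\section{Function $\Mh(\nu,P)$}

For a nonnegative sequence $b$, a set of indices $J$, and $q\in\{1,2,\dots,\infty\}$, put
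$$
[b]_{J,q}=\sup\Big\{\sum_{n\in J}\epsilon_nb_n:\ 0\le\epsilon_n\le1,\ \sum\epsilon_n^2\le q\Big\}.
$$
This is a form of the interpolation norm that governs the tails of Rademacher sums \cite{MS}. For $q=1$ it is the $\ell^2$ norm, and for $q=\infty$ the $\ell^1$ norm. Clearly,
\begin{equation}\label{f31}
[b]_{J,q}\le[b]_{J,q'}\le(q'/q)^{1/2}[b]_{J,q},\qquad q\le q'<\infty.
\end{equation}
If $J$ and $q$ are finite and $I\subset J$ indexes the $q$ largest entries (all entries if there are fewer), then
\begin{equation}\label{f32}
\sum_{n\in I}b_n\le[b]_{J,q},\qquad
\sqrt q\,\Big(\sum_{n\in J\setminus I}b_n^2\Big)^{1/2}\le[b]_{J,q}.
\end{equation}
For the second inequality, take $\epsilon_n$ proportional to $b_n$ on $J\setminus I$ with $\sum\epsilon_n^2=q$. If some $\epsilon_n$ exceeds 1, the second inequality follows from the first.

Now fix $h$, $\nu$ and $P>0$. We attach to each point the radius
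$$
\rho(y)=\big(|\nu(\{y\})|/P\big)^{1/s},
$$
which is zero off the atoms. For $n\in\Z$ set
$$
u_n=\frac1P\,|\nu|\big(\{y:\rho(y)\le2^n\}\big),\qquad
\theta_n=\frac{h(2^n)}{2^{sn}},\qquad b_n=u_n\theta_n .
$$
Given $M>0$, divide the scales into the intervals
$$
J_i=J_i(M)=\{n:\ 2^{i-1}<u_n\le2^i,\ h(2^n)\le M\},\qquad i\in\Z.
$$
Put $\HH=\sum_yh(\rho(y))$ and
$$
\NN(M)=\begin{cases}
\displaystyle\inf\Big\{\sum_i[b]_{J_i,q_i}:\ \sum_i2^{-q_i}\le1\Big\}&\text{if $K$ is odd},\\[2mm]
\displaystyle\sum_i[b]_{J_i,\infty}=\sum_{n:\,h(2^n)\le M}b_n&\text{if $K$ is not odd}.
\end{cases}
$$
Finally, with the convention $\inf\varnothing=\infty$, define
\begin{equation}\label{f33}
\Mh(\nu,P)=\inf\{M>0:\ \HH+\NN(M)\le M\}.
\end{equation}
This quantity does not change under rearrangements. It depends only on $\nu/P$, so \emph{in the proofs we assume that $P=1$}.

\begin{lemma}\label{le31}
Let $\HH\le M$ and $\NN(M)\le DM$, where $D\ge1$. Put $R=h^{-1}(M)$. Then $\|\nu\|\le2^{d+1}DR^s$, and for every $A\ge1$,
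$$
\|\nu\|\sum_{2^n>R}2^{-sn}\min(h(2^n),AM)\le CDA^{1-s/d}M.
$$
\end{lemma}

\begin{proof}
Let $R/2<2^m\le R$. Then $h(2^m)\ge2^{-d}M$, and $b_m\le\NN(M)$ gives $u_m\le2^dDR^s$. Since $\HH\le M$, there are at most $2^d$ atoms with $\rho>2^m$, and each has mass at most $R^s$. This proves the first assertion. The second follows because $h(2^n)\le M(2^n/R)^d$ for $2^n>R$.
\end{proof}

\begin{lemma}\label{le32}
For every $D\ge1$ there is $A=A(D,s,d)$ such that, whenever $0<M<\Mh(\nu,1)/A$, either $\HH>M$ or $\NN(M)>DM$.
\end{lemma}

\begin{proof}
If both inequalities fail, we bound the additional scales in $\NN(AM)$ by their $\ell^1$ norm and use Lemma~\ref{le31}. This gives
$$
\HH+\NN(AM)\le M+DM+CDA^{1-s/d}M\le AM
$$
for large $A$. Hence $\Mh(\nu,1)\le AM$.
\end{proof}

\section{Main results}

\begin{theorem}\label{th41}
Let $0<s<d$, $r>2$, $P>0$. Let $K$ be any kernel, $h$ any gauge function, and $\nu$ any complex Borel measure of finite variation.

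I) We have
$$
M_h(\ZZ^*(\nu,P))\le M_h(\ZZ^r(\nu,P))\le C\,\Mh(\nu,P).
$$

II) With the supremum taken over all positive rearrangements $\nu'$ of $\nu$,
$$
\sup_{\nu'}M_h(\ZZ(\nu',P))\ge c\,\Mh(\nu,P).
$$
The constants do not depend on $h$, $\nu$, $P$, and the value $\Mh(\nu,P)=\infty$ is allowed.
\end{theorem}

In particular, the order of the extremal content depends on the kernel only through $s$ and through whether the kernel is odd. A kernel that is not odd behaves like the positive kernel $|x|^{-s}$, even if its mean value on the sphere is zero.

\begin{example}\label{ex42}\rm
Let $K$ be odd, and let $\nu$ consist of $N$ equal masses. Only one interval $J_i$ can be nonempty, and the inequality in \eqref{f33} becomes
$$
Nh(\rho)+\frac{\|\nu\|}P\bigg[\sum_{\rho\le2^n\le h^{-1}(M)}\Big(\frac{h(2^n)}{2^{sn}}\Big)^2\bigg]^{1/2}\le M,
\qquad\rho=\Big(\frac{\|\nu\|}{NP}\Big)^{1/s}.
$$
For non-atomic $\nu$ we get the same inequality with $\rho=0$ and without the first term. These two cases correspond to Theorems~4.1 and~4.3 of \cite{ENV}. By part II, the bound in part I is never worse, up to a constant factor, than the bounds in those theorems.
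\end{example}

For the critical gauge function the answer has a closed form. For $i\ge0$, let $N_i\in\{1,2,\dots,\infty\}$ be the least number of points that carry all of $|\nu|$ except for a mass of at most $2^{-i-1}\|\nu\|$. Let $(\alpha_i^*)$ be the non-increasing rearrangement of the sequence
$$
\alpha_i=2^{-i}\sqrt{\log(2N_i)},\qquad\text{and put}\qquad
\YY(\nu)=\sum_{i\ge0}\alpha_i^*\sqrt{\log(i+2)}.
$$

\begin{theorem}\label{th43}
Let $h(t)=t^s$ and $\nu\ne0$. If $K$ is odd, then
$$
\Mh(\nu,P)\asymp\frac{\|\nu\|}P\,\YY(\nu).
$$
If $K$ is not odd and $|\nu|=\sum m_j\d_{y_j}$ with distinct $y_j$, then
$$
\Mh(\nu,P)\asymp\frac1P\sum_jm_j\log\frac{e\|\nu\|}{m_j}.
$$
\end{theorem}

\begin{theorem}\label{th44}
Let $K$ be odd. Let $m_j>0$, $\sum m_j<\infty$, and let $\YY$ be the value of $\YY(\nu)$ for an atomic measure with these masses.

I) If $\YY<\infty$, then for all distinct points $y_j$ and all $c_j$ with $|c_j|=m_j$, the limit
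$$
\lim_{\e\to0}\sum_{|y_j-x|>\e}c_jK(y_j-x)
$$
exists outside a set of zero $s$-dimensional Hausdorff measure.

II) If $\YY=\infty$, then there are distinct points $y_j$ such that $T_*(\sum m_j\d_{y_j})=\infty$ on a set of positive $s$-dimensional Hausdorff measure.
\end{theorem}

For $d=2$, $s=1$ this is the statement about $\sum c_j/(z-z_j)$ announced in the abstract.

\begin{example}\label{ex45}\rm
For large $j$, let
$$
m_j=\frac1{j\,(\log j)^{3/2}\,\log\log j\,(\log\log\log j)^{\beta}}.
$$
Then $\sum_{l>j}m_l$ is comparable to $(\log j)^{-1/2}(\log\log j)^{-1}(\log\log\log j)^{-\beta}$. Hence $\alpha_i$ is comparable to $i^{-1}(\log i)^{-\beta}$ for large $i$, and $\YY<\infty$ if and only if $\beta>3/2$. On the other hand, $\sum m_j\sqrt{\log j}$ converges for all $\beta>1$.
\end{example}

We do not treat $s\ge d$, for which the estimate in terms of $N$ is Theorem~4.4 of \cite{ENV}. Nor do we address the question about capacities raised at the end of that paper.

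The proof of the upper bound rests on an $L^1$ estimate outside an exceptional set of prescribed measure. It uses neither curvature nor a $T1$ theorem. We replace point masses by bounded densities as Nazarov, Treil and Volberg do in \cite{NTV1}, and then average over random dyadic lattices, in the spirit of \cite{NTV2} and \cite{H}. This reduces the matter to a martingale inequality, which we prove by an entropy argument. For earlier uses of martingales in connection with variation and principal values of such integrals, see \cite{MaT}, \cite{CDMV}. The condition $\sum2^{-q_i}\le1$ plays the same role as in the lemma of Stein and Weiss on sums of weak type functions \cite{SW}.

For the lower bound we use a Cantor set whose scales are selected much as in Section~8 of \cite{ENV}. The charges are placed at random, and each group of charges receives a bias on its own range of scales.

The basic estimate is proved in Section~5, and the first part of Theorem~\ref{th41} in Section~6. The Cantor set is constructed in Section~7 and used in Section~8 to prove the second part. Theorems~\ref{th43} and~\ref{th44} are proved in Section~9.

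\section{The basic estimate}

We begin with the martingale model.

\begin{lemma}\label{le51}
Let $\mu$ be a probability measure, and let $\PP_0,\dots,\PP_{m+1}$ be countable measurable partitions, each refining the previous one. Let $a>0$, $q<\infty$, and
$$
2^qa\ge f_0\ge f_1\ge\dots\ge f_m\ge0,\qquad\int f_0\,d\mu\le a.
$$
Suppose that the real functions $H_k(x,y)=-H_k(y,x)$ are constant on products of cells of $\PP_{k+1}$. Suppose also that $H_k(x,y)$ vanishes unless $x,y$ lie in the same cell $Q\in\PP_k$, in which case $|H_k(x,y)|\mu(Q)\le\vt_k$. Put
$$
S_kf(x)=\int H_k(x,y)f(y)\,d\mu(y),\qquad\phi_k=\E(f_k|\PP_k).
$$
Then, with $J=\{0,\dots,m\}$,
$$
\E\|(S_kf_k)\|_v+\E\Big(\sum\vt_k^2\phi_k^2\Big)^{1/2}\le Ca\,[\vt]_{J,q}.
$$
\end{lemma}

\begin{proof}
Let $\Lambda=2^qa$, $\psi_k=\E(f_k|\PP_{k+1})$ and $\xi_k=S_k1$. Then
$$
S_kf_k=S_k(\psi_k-\phi_k)+\phi_k\xi_k.
$$
The first term has $L^1(\mu)$ norm at most $\vt_k\d_k$, where $\d_k=\E|\psi_k-\phi_k|\le2a$.

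The function $\Phi(t)=t\log\frac t{e\Lambda}$ is convex and decreasing on $[0,\Lambda]$. Since $\Phi''(t)=1/t$,
$$
\Phi(\psi)-\Phi(\phi)-\Phi'(\phi)(\psi-\phi)\ge\frac{(\psi-\phi)^2}{2(\psi+\phi)}.
$$
We have $\E(\psi_k|\PP_k)=\phi_k$ and $\phi_{k+1}\le\psi_k$, where $\phi_{m+1}:=0$. Therefore the Cauchy--Schwarz inequality gives
$$
\d_k^2\le4a\big(\E\Phi(\psi_k)-\E\Phi(\phi_k)\big)\le4a\big(\E\Phi(\phi_{k+1})-\E\Phi(\phi_k)\big).
$$
Summing and using Jensen's inequality, we get $\sum\d_k^2\le-4a\Phi(a)\le8qa^2$. Thus the numbers $\epsilon_k=\d_k/(3a)$ are admissible in the definition of $[\vt]_{J,q}$, and $\sum\vt_k\d_k\le3a[\vt]_{J,q}$.

Now consider the terms $\phi_k\xi_k$. By antisymmetry, $\xi_k$ are martingale differences, and $|\xi_k|\le\vt_k$. Let $I$ index the $q$ largest $\vt_k$. By \eqref{f32}, the indices $k\in I$ contribute at most $a[\vt]_{J,q}$ to each of the two quantities that remain to be estimated.

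Put $\phi_k^*=\max_{l\le k}\phi_l$ and $\phi^*=\phi_m^*$. Since $\phi_k\le\E(f_0|\PP_k)\le\Lambda$, Doob's inequality gives
$$
\E\phi^*\le a+\int_a^\Lambda\frac at\,dt\le2qa.
$$
For $k\notin I$ let $d_k=\phi_k\xi_k/\sqrt{\phi_k^*}$, with $0/0=0$, and let $d_k=0$ for $k\in I$. These are martingale differences, and $\E d_k^2\le a\vt_k^2$. Write $\sqrt{\phi_k^*}=\int_0^\infty\chi_{\{\phi_k^*>t^2\}}\,dt$. Since $\phi_k^*$ is non-decreasing in $k$, this shows that
$$
\|(\phi_k\xi_k)_{k\notin I}\|_v\le\sqrt{\phi^*}\,\|(d_k)\|_v.
$$
Also $\sum_{k\notin I}\vt_k^2\phi_k^2\le\phi^*\sum_{k\notin I}\vt_k^2\phi_k$. By the Cauchy--Schwarz and L\'epingle inequalities, the indices $k\notin I$ contribute at most $Ca\sqrt q\,(\sum_{k\notin I}\vt_k^2)^{1/2}$. It remains to apply \eqref{f32}.
\end{proof}

Fix a Lipschitz function $\varphi:[0,\infty)\to[0,1]$ equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Put
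$$
K_n(x)=K(x)\big(\varphi(2^{-n}|x|)-\varphi(2^{1-n}|x|)\big),
$$
$$
K_n\s(x)=\int K_n(y-x)\,d\s(y),\qquad
\Theta_n\s(x)=2^{-sn}\int\varphi(2^{-n}|y-x|)\,d|\s|(y).
$$
Both kernels vanish for $|y-x|\ge2^n$, are bounded by $C2^{-sn}$, and have Lipschitz constants at most $C2^{-(s+1)n}$. For $J\subset\Z$ let
$$
G_J\s=\|(K_n\s)_{n\in J}\|_v+\Big(\sum_{n\in J}(\Theta_n\s)^2\Big)^{1/2}.
$$
This quantity is subadditive in $\s$, and also with respect to partitions of $J$.

\begin{lemma}\label{le52}
Let $J\subset\Z$ be finite. Let $\mu$ be a non-atomic probability measure such that $\mu(B(x,2^n))\le2^{sn}\vt_n$ for all $x\in\R^d$ and $n\in J$. Assume that $K$ is odd or that $q=\infty$. Then for every complex measure $\s$ there is a set $\Omega$ such that
$$
\mu(\Omega)\le2^{-q},\qquad\int_{\R^d\setminus\Omega}G_J\s\,d\mu\le C\|\s\|\,[\vt]_{J,q}.
$$
\end{lemma}

\begin{proof}
For $q=\infty$ this follows from Fubini's theorem with $\Omega=\varnothing$. Let $q<\infty$. Splitting $\s$ into four positive measures and using $q+2$ for each, we may assume by \eqref{f31} that $\s\ge0$. Since finitely many bounded Lipschitz kernels are involved, we may also assume that $\s=\sum a_j\d_{y_j}$ is a finite sum with $a_j>0$. Put $a=\|\s\|$ and $\Lambda=2^qa$.

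Since $\mu$ has no atoms, we can choose successively radii $t_j>0$ and sets $E_j$ with $\mu(E_j)=a_j/\Lambda$ and
$$
B(y_j,t_j)\setminus\bigcup_{l<j}E_l\ \subset\ E_j\ \subset\ \overline B(y_j,t_j)\setminus\bigcup_{l<j}E_l.
$$
The set $\Omega=\bigcup E_j$ has measure $2^{-q}$ and contains all the balls $B(y_j,t_j)$. Put
$$
f_n=\Lambda\sum_{j:\,t_j<2^n}\chi_{E_j}.
$$
For $x\notin\Omega$, the masses with $t_j\ge2^n$ contribute nothing to $K_n\s(x)$ and $\Theta_n\s(x)$. If $t_j<2^n$, replacing $a_j\d_{y_j}$ by $\Lambda\chi_{E_j}\mu$ changes each of these functions by at most $Ca_jt_j2^{-(s+1)n}\chi_{B(y_j,2^{n+1})}$. The sum of the $L^1(\mu)$ norms of all these errors is at most
$$
C\sum_ja_j\sum_{n\in J:\,2^n>t_j}t_j2^{-n}\vt_n\le Ca\max_J\vt_n\le Ca[\vt]_{J,q}.
$$
So it suffices to estimate $K_n(f_n\mu)$ and $\Theta_n(f_n\mu)$. We treat the components of $K$ separately.

Shift the dyadic lattice by a random vector, uniformly distributed in a dyadic cube with edge length $2^{\max J+1}$. Let $Q_n(x)$ be the cube of the shifted lattice with edge length $2^{n+1}$ that contains $x$, and let $c_n(x)$ be its center. For $n\in J$ and $|y-x|\le2^n$, the probability that $y\in Q_n(x)$ equals
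$$
g_n(y-x)=\prod_{l=1}^d\big(1-2^{-n-1}|y_l-x_l|\big)\ge2^{-d}.
$$
Hence $\Theta_n(f_n\mu)(x)$ is at most the average over lattices of $C\vt_n\phi_n(x)$, where $\phi_n(x)$ is the $\mu$-mean of $f_n$ over $Q_n(x)$. List $J$ in decreasing order. Lemma~\ref{le51} with zero kernels then gives the required bound for the square sum.

The function $\widetilde K_n=K_n/g_n$, extended by zero, is odd and satisfies the same bounds as $K_n$. Moreover, $K_n(y-x)$ is the average over lattices of $\widetilde K_n(y-x)\chi_{Q_n(x)}(y)$. The last expression equals $\sum_{k\ge1}H_{n,k}(x,y)$, where
$$
H_{n,k}(x,y)=\big[\widetilde K_n(c_{n-k}(y)-c_{n-k}(x))-\widetilde K_n(c_{n-k+1}(y)-c_{n-k+1}(x))\big]\chi_{Q_n(x)}(y).
$$
The function $H_{n,k}$ is antisymmetric, is bounded by $C2^{-k}2^{-sn}$, and is constant on products of cubes $Q_{n-k}$.

For fixed $k$, split $J$ into $k$ residue classes modulo $k$, and list each class in decreasing order. Lemma~\ref{le51} applies to each class, with $C2^{-k}\vt_n$ in place of $\vt_n$. Since $\sum k2^{-k}<\infty$, summation and averaging over lattices complete the proof.
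\end{proof}

\section{Proof of the first part of Theorem \ref{th41}}

Let $\HH+\NN(M)\le M$. Choose $q_i$ with $\sum2^{-q_i}\le1$ and $\sum[b]_{J_i,q_i}\le2M$, taking all $q_i=\infty$ if $K$ is not odd. Suppose that $M_h(\ZZ^r(\nu,1))>C_dAM$, where $A\ge1$. We must show that $A\le C$.

By Frostman's theorem, $\ZZ^r(\nu,1)$ carries a probability measure $\mu$ with
$$
\mu(B(x,t))\le h(t)/(AM).
$$
Let $V$ be defined like $V_r\nu$, but with radii $\e_j\ge2^{n_0}$ only. Choose $n_0$ so that $\mu\{V>1\}\ge\frac12$.

For $2^{m-1}\le\e<2^m$, the difference $T_\e\nu(x)-\sum_{n>m}K_n\nu(x)$ involves only the annulus $2^{m-1}\le|y-x|\le2^m$. Its supremum and its total variation over these $\e$ are at most $C\Theta_{m+1}\nu(x)$. Therefore
$$
V\le C\,G_{\{n>n_0\}}\nu.
$$

The union $\Omega'$ of the balls $B(y,\rho(y))$ satisfies $\mu(\Omega')\le\HH/(AM)\le1/A$. For $x\notin\Omega'$, the atoms with $\rho>2^n$ do not affect $K_n\nu(x)$ and $\Theta_n\nu(x)$. For each of the finitely many nonempty sets $J_i'=J_i\cap\{n>n_0\}$, let $\s_i$ be the restriction of $\nu$ to $\{\rho\le2^{\max J_i'}\}$. Then $\|\s_i\|\le2^i$, and outside $\Omega'$,
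$$
V\le C\sum_iG_{J_i'}\s_i+C\sum_{n:\,h(2^n)>M}\big(|K_n\nu|+\Theta_n\nu\big).
$$
By Fubini's theorem and Lemma~\ref{le31}, the $\mu$-integral of the last sum is at most $CA^{-s/d}$.

Apply Lemma~\ref{le52} to $\s_i$, with $\vt_n=\theta_n/(AM)$ and with $q_i+2$ in place of $q$. The exceptional sets have total measure at most $\frac14$. Outside their union, the integral of the first sum is at most
$$
\frac C{AM}\sum_i2^i[\theta]_{J_i,q_i}\le\frac C{AM}\sum_i[b]_{J_i,q_i}\le\frac CA.
$$
Chebyshev's inequality now gives $\frac12\le\frac14+CA^{-s/d}$, that is, $A\le C$.\hfill$\square$

\section{Construction of the auxiliary measure}

For the lower bound we may replace $K$ by a nonzero real component, which we choose not odd if $K$ is not odd. Let $Q=[-\frac12,\frac12]^d$. We fix a unit vector $e$ and a number $\d\le1/(10\sqrt d)$ as follows.

If $K$ is odd, we require that $K\ge c>0$ on $B(2e,2\d\sqrt d)$.

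If $K$ is not odd, we take $e$ with $K(e)+K(-e)\ne0$. For independent $X,X'$, uniformly distributed on $(e+\d Q)\cup(-e+\d Q)$, we have
$$
\gamma:=\E K(X'-X)=\frac{\d^{-s}}2\iint_{Q\times Q}K(z'-z)\,dz\,dz'+\frac{K(2e)+K(-2e)}4+O(\d).
$$
Whether or not the double integral vanishes, $\gamma\ne0$ for small $\d$. We fix such a $\d$ and change the sign of $K$, if necessary, so that $\gamma>0$.

Let $L\ge200/\d$ be a large constant, to be fixed in Section~8, and put $\eta=2/L$. Until $L$ is fixed, constants depend on it only when they are written as $C_L$.

Given $M>0$, let $\ell_0$ be the largest power of 2 with $h(\ell_0)\le M$. Let $\ell_{k+1}$ be the largest power of 2 such that
\begin{equation}\label{f71}
h(\ell_{k+1})\le L^{-d}h(\ell_k)\qquad\text{and}\qquad
\frac{h(\ell_{k+1})}{\ell_{k+1}^d}\ge L^d\,\frac{h(\ell_k)}{\ell_k^d}.
\end{equation}
If there is no such number, the construction stops at $k$, and we put $\ell_{k+1}=0$, $p_k=\infty$. Otherwise, starting with $\mu_0=1$, let $p_k$ be the least positive integer for which
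$$
\mu_{k+1}:=\frac{\mu_k}{2p_k^d}\le\frac{h(\ell_{k+1})}{h(\ell_0)}.
$$
By induction and \eqref{f71}, we have $2^{-d}\le\mu_kh(\ell_0)/h(\ell_k)\le1$ and, for finite $p_k$,
\begin{equation}\label{f72}
p_k\ge L/4,\qquad p_k\ell_{k+1}\le\eta\ell_k.
\end{equation}
In particular,
$$
\tau_k:=\mu_k\ell_k^{-s}\asymp h(\ell_k)/(M\ell_k^s).
$$

Define independent random \emph{digits} $X_k=\omega_ke+\d z_k$. Here $\omega_k=\pm1$ with equal probabilities. The vector $z_k$ is independent of $\omega_k$ and is uniformly distributed over the centers of the $p_k^d$ equal subcubes of $Q$, or over $Q$ itself if $p_k=\infty$. Let $\mu$ be the distribution of
$$
x=\sum_{k\ge0}\ell_kX_k.
$$
Thus $\mu_k$ is the probability of a given string $X_0,\dots,X_{k-1}$.

Let each $X_l'$ be either a possible value of $X_l$ or zero. If $X_k'\ne X_k$, then $|X_k'-X_k|\ge\d/p_k$. Hence \eqref{f72} gives
\begin{equation}\label{f73}
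\begin{gathered}
\sum_{l>k}\ell_l|X_l'-X_l|\le8\ell_{k+1}\le0.1\,\ell_k|X_k'-X_k|,\\
\ell_l\le C\eta^{l-k}\ell_k|X_k'-X_k|\quad(l>k).
\end{gathered}
\end{equation}

\begin{lemma}\label{le71}
For all $x$ and $t$, we have $\mu(B(x,t))\le Ch(t)/M$.
\end{lemma}

\begin{proof}
This is clear for $t\ge\ell_0$. Let $\ell_{k+1}\le t\le\ell_k$. By \eqref{f72} and \eqref{f73}, all points of $\supp\mu$ in the ball have the same digits $X_0,\dots,X_{k-1}$. If $p_k<\infty$, their digit $X_k$ takes at most $C(1+tp_k/\ell_k)^d$ values. So
$$
\mu(B(x,t))\le C\mu_{k+1}+C\mu_k(t/\ell_k)^d\le Ch(t)/M.
$$
If $p_k=\infty$, the same bound holds without the term $C\mu_{k+1}$.
\end{proof}

\begin{lemma}\label{le72}
Let $J$ be an interval of integers on which $2^n\le\ell_0$, and let $\widetilde J=\{k:\log_2\ell_k\in J\}$. Then for all $q$,
$$
[\theta]_{J,q}\le C_L\Big(M[\tau]_{\widetilde J,q}+\sup_J\theta_n\Big).
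$$
\end{lemma}

\begin{proof}
One of the conditions \eqref{f71} fails for $2\ell_{k+1}$. Hence one of the monotone functions $h(t)$, $h(t)/t^d$ changes by a factor of at most $(2L)^d$ on $[\ell_{k+1},\ell_k]$. If the construction stops at $k$, this is true of $h(t)/t^d$ on $(0,\ell_k]$. Therefore, on $I_k=\{n:\ell_{k+1}<2^n\le\ell_k\}$, the sequence $\theta_n$ is comparable to a geometric progression with ratio $2^{-s}$ or $2^{d-s}$.

If $k,k+1\in\widetilde J$, it follows that
$$
\sum_{n\in I_k}\epsilon_n\theta_n\le C_LM(\tau_k+\tau_{k+1})\max_{I_k}\epsilon_n.
$$
The numbers $\max_{I_k}\epsilon_n$ are admissible in the definition of $[\tau]_{\widetilde J,q}$. At most two other intervals $I_k$ meet $J$, and each contributes at most $C_L\sup_J\theta_n$.
\end{proof}

\section{Proof of the second part of Theorem \ref{th41}}

We may assume that $\nu\ge0$. A \emph{placement} of $\nu$ is a finite sum $\lambda=\sum m_j\d_{y_j}$, where $m_j$ are the $\nu$-measures of disjoint Borel sets, called \emph{pieces}. Note that a set on which all atoms have mass at most $m$ can be divided into finitely many pieces of mass at most $m$.

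Suppose that $|T\lambda|\ge2$ on a compact set $F$ disjoint from $\supp\lambda$. Move the atoms of each piece to distinct points of a tiny ball around $y_j$, and spread the non-atomic part of the piece over that ball. Put the unused mass in a distant ball in the same way. We obtain a positive rearrangement $\nu'$ with $F\subset\ZZ(\nu',1)$. So it is enough to construct placements.

\begin{lemma}\label{le81}
Pieces with masses $m_j$ can be placed so that $|T\lambda|\ge2$ on a compact set $F$, disjoint from $\supp\lambda$, with $M_h(F)\ge c\sum h(m_j^{1/s})$.
\end{lemma}

\begin{proof}
Take a closed ball $B_0\not\ni0$ on which $|K|\ge3$, and put $F_j=y_j-m_j^{1/s}B_0$. If the points $y_j$ are far enough apart, then $|T\lambda|\ge2$ on $F=\bigcup F_j$. Distribute the mass $h(m_j^{1/s})$ uniformly over each $F_j$. The resulting measure of any ball of radius $t$ is at most $Ch(t)$. For balls that meet only one $F_j$ this follows from the monotonicity of $h(t)$ and $h(t)/t^d$. For the other balls it holds because $t$ is large.
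\end{proof}

For given $M$, put $\BB=\sum_i\sup_{n\in J_i}b_n$, where empty intervals contribute zero.

\begin{lemma}\label{le82}
If $\HH>M$ or $\BB>50M$, then there are pieces with $\sum h(m_j^{1/s})\ge M$.
\end{lemma}

\begin{proof}
If $\HH>M$, take finitely many atoms. Let $\HH\le M$. Choose a finite set $I$ of indices of the same parity, and numbers $n_i\in J_i$, such that $\sum_{i\in I}b_{n_i}>25M$. Write $t_i=2^{n_i}$.

If $u_{n_i}<8t_i^s$, then $b_{n_i}<8h(t_i)\le8M$. For consecutive elements $i<i'$ of $I$, there is an atom with $t_i<\rho\le t_{i'}$. Hence all such indices together contribute at most $8\HH+8M\le16M$.

Let $u_{n_i}\ge8t_i^s$. Consider the set $\{t_{i''}<\rho\le t_i\}$, where $i''$ precedes $i$ in $I$; for the least $i$ we omit the lower restriction. These sets are disjoint, and the $i$th one has mass at least $u_{n_i}-2^{i-2}\ge u_{n_i}/2$. From it we can form at least $u_{n_i}/(6t_i^s)$ pieces with masses between $t_i^s$ and $2t_i^s$. They contribute at least $b_{n_i}/6$ to $\sum h(m_j^{1/s})$. The total is at least $9M/6$.
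\end{proof}

\begin{lemma}\label{le83}
There are constants $L$ and $D$ with the following property. If $\BB\le50M$ and $\NN(M)>DM$, then some placement $\lambda$, supported off $\supp\mu$, satisfies $\mu\{|T\lambda|\ge2\}\ge c$. Here $\mu$ is the measure of Section~7.
\end{lemma}

\begin{proof}
\emph{Step 1: selection of the scales.}
Put $w_i(q)=2^i[\tau]_{\widetilde J_i,q}$. By Lemma~\ref{le72},
$$
\sum_iw_i(q_i)\ge W:=D/C_L-100
$$
for every choice of $q_i$ allowed in the definition of $\NN(M)$. We choose $D$ after $L$, so $W$ can be made as large as we wish.

Suppose that $K$ is odd. For nonempty $\widetilde J_i$, let $q_i$ be the least positive integer with $w_i(q_i)\ge2^{-q_i}W$, and put $\pi_i=2^{q_i}$. Then $\sum w_i(q_i)\ge W$: if $\sum2^{-q_i}\le1$ this is the inequality above, and otherwise it follows from the choice of $q_i$. By minimality and \eqref{f31}, either $q_i=1$ or $\pi_iw_i(q_i)\le4W$. If $K$ is not odd, put $q_i=\infty$ and $\pi_i=1$.

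Delete from the sets $\widetilde J_i$ all $k$ larger than a sufficiently large number, and discard the sets that are now empty. Keep the notation $\widetilde J_i$ for what remains, and put $w_i=2^i[\tau]_{\widetilde J_i,q_i}$. We can arrange that $W/2\le S:=\sum w_i<\infty$. Then $\pi_iw_i\le8S$, so
\begin{equation}\label{f81}
\sum_i\pi_iw_i^2\le8S^2.
\end{equation}
Let $k_i=\max\widetilde J_i$ and $\beta_i=M^{-1}\max\{\theta_n:\ell_{k_i}\le2^n\le\ell_0\}$. Each $n$ in this maximum belongs to some $J_j$ with $j\ge i$. Therefore
\begin{equation}\label{f82}
\sum_i2^i\beta_i\le4\BB/M\le200.
\end{equation}

\emph{Step 2: the random placement.}
Choose a set $I$ of indices of the same parity with $\sum_{i\in I}w_i\ge S/2$. For $i\in I$, let $A_i=\{\ell_{k_{i''}}<\rho\le\ell_{k_i}\}$, where $i''$ precedes $i$ in $I$; again there is no lower restriction for the least $i$. These sets are disjoint, and
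$$
2^{i-2}\le a_i:=\nu(A_i)\le2^i.
$$
Divide $A_i$ into finitely many pieces of mass at most $\ell_{k_i}^s$.

If $K$ is odd, take a maximizing sequence $(\epsilon_k)$ in the definition of $[\tau]_{\widetilde J_i,q_i}$. Put $\epsilon_{i,k}=\epsilon_k/2$ for $k\in\widetilde J_i\setminus\{k_i\}$, and $\epsilon_{i,k}=0$ for all other $k$. Then
\begin{equation}\label{f83}
\sum_k\epsilon_{i,k}^2\le q_i/4,\qquad
2^i\sum_k\epsilon_{i,k}\tau_k\ge w_i/2-C2^i\beta_i.
\end{equation}
If $K$ is not odd, put all $\epsilon_{i,k}=0$.

Place each piece of $A_i$, independently of all other pieces, at a random point
$$
y=\sum_{k<k_i}\ell_kX_k'.
$$
The digits $X_k'=\omega_k'e+\d z_k'$ are independent, and $X'_k$ has density $1+\epsilon_{i,k}\omega_k'$ with respect to the distribution of $X_k$. We set $X_k'=0$ for $k\ge k_i$. By \eqref{f72} and \eqref{f73}, the distance from $y$ to $\supp\mu$ is at least $\ell_{k_i}/2$.

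Let $\lambda$ be the resulting placement, and let $x$ be independent of it, with distribution $\mu$. Put $U=T\lambda(x)$ and $U_0=\E(U|x)$. Distinguishing the first digit at which $y$ and $x$ differ, we get
$$
U_0=\sum_{i\in I}a_i\sum_{k\le k_i}\Pi_{i,k}\,\xi_{i,k},
$$
where
$$
\Pi_{i,k}=\prod_{l<k}(1+\epsilon_{i,l}\omega_l),\qquad
\xi_{i,k}=\mu_k\,\E'\Big[K\Big(\sum_{l\ge k}\ell_l(X_l'-X_l)\Big)\chi_{\{X_k'\ne X_k\}}\Big],
$$
and $\E'$ is the expectation in $X'$. The factors $\Pi_{i,k}$ and $\xi_{i,k}$ are independent. Moreover, $\E\Pi_{i,k}=1$ and, by \eqref{f83}, $\E\Pi_{i,k}^2\le\pi_i$.

Since $s<d$, we have $\E'\big[|X_k'-X_k|^{-s}\chi_{\{X_k'\ne X_k\}}\big]\le C$. Together with \eqref{f73}, this gives
\begin{equation}\label{f84}
|\xi_{i,k}|\le C\tau_k.
\end{equation}
It also shows that changing a digit $X_l$ with $l>k$ changes $\xi_{i,k}$ by at most $C\eta^{l-k}\tau_k$. Removing the bias of $X_l'$, $l>k$, changes it by at most $C\epsilon_{i,l}\eta^{l-k}\tau_k$.

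\emph{Step 3: the mean.}
Write $\bar\xi_{i,k}=\E\xi_{i,k}$. Suppose first that $K$ is odd. Remove the biases of all $X_l'$ with $l>k$. Then $\sum_{l>k}\ell_l(X_l'-X_l)$ is symmetric and independent of $X_k,X_k'$.

For $k=k_i$ the resulting mean is zero by symmetry. For $k<k_i$, the term $1$ in the density $1+\epsilon_{i,k}\omega_k'$ contributes zero for the same reason. The term $\epsilon_{i,k}\omega_k'$ contributes zero on the event $\omega_k'=\omega_k$, because $z_k'-z_k$ is symmetric. On the event $\omega_k'=-\omega_k$, the argument of $K$ lies in $\omega_k'\ell_kB(2e,2\d\sqrt d)$, so $\omega_k'K\asymp\ell_k^{-s}$ there. Thus
$$
\bar\xi_{i,k}=\gamma_{i,k}\,\epsilon_{i,k}\tau_k+O\Big(\tau_k\sum_{m\ge1}\eta^m\epsilon_{i,k+m}\Big),\qquad c\le\gamma_{i,k}\le C.
$$
For each $m$, the shifted sequence $(\epsilon_{i,k+m})_k$ is admissible in the definition of $[\tau]_{\widetilde J_i,q_i}$. So the errors with $k\in\widetilde J_i$ add up to at most $C\eta2^{-i}w_i$. The errors with $k<\min\widetilde J_i$ add up to at most $C\beta_i$. For large $L$, \eqref{f83} now gives
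\begin{equation}\label{f85}
2^i\sum_{k\le k_i}\bar\xi_{i,k}\ge cw_i-C2^i\beta_i,\qquad
2^i\sum_{k\in\widetilde J_i}|\bar\xi_{i,k}|\le Cw_i.
\end{equation}

Suppose that $K$ is not odd. For $k<k_i$, dropping the digits with $l>k$ changes $\bar\xi_{i,k}$ by $O(\eta\tau_k)$. What remains is $\tau_k$ times a Riemann sum for $\gamma$. This sum tends to $\gamma$ as $p_k\to\infty$, by dominated convergence, since $s<d$. By \eqref{f72}, $\bar\xi_{i,k}\ge\gamma\tau_k/2$ if $L$ is large. Using \eqref{f84}, in particular for $k=k_i$, we obtain \eqref{f85} again.

We now fix $L$. From \eqref{f85} and \eqref{f82},
\begin{equation}\label{f86}
\E U=\sum_{i\in I}a_i\sum_{k\le k_i}\bar\xi_{i,k}\ge cS-C.
\end{equation}

\emph{Step 4: the variance.}
We have $U_0-\E U=\Sigma_1+\Sigma_2$, where
$$
\Sigma_1=\sum_{i\in I}a_i\sum_{k\in\widetilde J_i}(\Pi_{i,k}-1)\bar\xi_{i,k},\qquad
\Sigma_2=\sum_{i\in I}a_i\sum_{k\le k_i}\Pi_{i,k}(\xi_{i,k}-\bar\xi_{i,k}).
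$$
The $i$th term of $\Sigma_1$ has mean zero and depends only on the signs $\omega_l$ with $l\in\widetilde J_i$. These terms are therefore independent, and $\E\Sigma_1^2\le C\sum\pi_iw_i^2$ by \eqref{f85}.

Let $\Delta_l$ be the martingale difference operator corresponding to revealing $X_l$. Then
$$
\xi_{i,k}-\bar\xi_{i,k}=\sum_{m\ge0}\Delta_{k+m}\xi_{i,k},\qquad|\Delta_{k+m}\xi_{i,k}|\le C\eta^m\tau_k.
$$
For fixed $m$, the variables $\sum_ia_i\Pi_{i,k}\Delta_{k+m}\xi_{i,k}$ with different $k$ are orthogonal. If $k\in\widetilde J_j$, only indices $i\le j$ occur in this sum, and $\Pi_{i,k}=1$ for $i<j$. So its second moment is at most $C\eta^{2m}4^j\pi_j\tau_k^2$. Summing first over $k$ and then over $m$, we get
$$
\E\Sigma_2^2\le C\sum_j4^j\pi_j\sum_{k\in\widetilde J_j}\tau_k^2\le C\sum_j\pi_jw_j^2.
$$

Finally, for a possible position $y$ of a piece of $A_i$, Lemma~\ref{le71} gives
$$
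\int|K(y-x)|^2\,d\mu(x)\le C\sum_{2^n\ge\ell_{k_i}}2^{-2sn}\min(h(2^n)/M,1)\le C\ell_{k_i}^{-s}\beta_i.
$$
The pieces are placed independently, and the sum of the squares of their masses over $A_i$ is at most $a_i\ell_{k_i}^s$. Hence $\E(U-U_0)^2\le C\sum a_i\beta_i\le C$.

By \eqref{f81}, the variance of $U$ is at most $CS^2+C$. If $D$ is large, then \eqref{f86} gives $\E U\ge4$ and $\E U^2\le C(\E U)^2$. By the Cauchy--Schwarz inequality, the event $U\ge\frac12\E U$ has probability at least $(\E U)^2/(4\E U^2)\ge c$. So some realization of $\lambda$ has the required property.
\end{proof}

To complete the proof, take $D$ from Lemma~\ref{le83} and $A$ from Lemma~\ref{le32}. Let $0<M<\Mh(\nu,1)/A$. If $\HH>M$ or $\BB>50M$, apply Lemmas~\ref{le82} and~\ref{le81}. Otherwise $\NN(M)>DM$ by Lemma~\ref{le32}, and we apply Lemmas~\ref{le83} and~\ref{le71}. In both cases we obtain a positive rearrangement $\nu'$ with $M_h(\ZZ(\nu',1))\ge cM$.\hfill$\square$

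\section{The case $h(t)=t^s$: proof of Theorems \ref{th43} and \ref{th44}}

\begin{proof}[Proof of Theorem \ref{th43}]
By dilation, the supremum in Theorem~\ref{th41} is homogeneous of degree one in $\nu/P$. So we may assume that $\|\nu\|=P=1$. Then $\HH\le1$, $b_n=u_n$, and $u_n=1$ for $n\ge0$.

For $M\ge1$ we have $1\le\NN(1)\le\NN(M)\le\NN(1)+C\log(2M)$. By Lemma~\ref{le31}, every $M$ allowed in \eqref{f33} is at least $c$, and so satisfies $\NN(1)\le\NN(M)+C\le CM$. It follows that $\Mh(\nu,1)\asymp\NN(1)$. If $K$ is not odd, then
$$
\NN(1)=\sum_{n\le0}u_n\asymp\sum_j m_j\log(e/m_j),
$$
as required.

Let $K$ be odd. For a nonnegative sequence $\alpha$ put
$$
Y(\alpha)=\inf\Big\{\sum_{i\ge0}\alpha_i\sqrt{q_i}:\ \sum2^{-q_i}\le1\Big\},
$$
where $0\cdot\infty=0$. The $k$th smallest of the $q_i$ is at least $\max(1,\log_2k)$. Conversely, we may assign the value $\lceil2\log_2(k+1)\rceil$ to the $k$th largest entry. Hence $Y(\alpha)\asymp\sum\alpha_i^*\sqrt{\log(i+2)}$.

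Let $L_i$ be the number of elements of $J_{-i}(1)$, and let $\alpha_i'=2^{-i}\sqrt{L_i}$. We have
$$
[b]_{J_{-i},q}\asymp2^{-i}\min(L_i,\sqrt{qL_i}),
$$
so $\NN(1)\le CY(\alpha')$. If $(q_i)$ is admissible, then so is $\tilde q_i=1+\min(q_i,i+1)$, and
$$
\sqrt{\tilde q_iL_i}\le2\min(L_i,\sqrt{q_iL_i})+2(i+1).
$$
Thus $\NN(1)\asymp Y(\alpha')$.

It remains to compare $\alpha'$ with $\alpha_i=2^{-i}\sqrt{\log(2N_i)}$. Let $\Lambda_i=L_0+\dots+L_i$. The atoms with $\rho>2^{-\Lambda_i}$ carry all the mass except for at most $2^{-i-1}$. Hence $N_i\le2^{s\Lambda_i}$, and
$$
\alpha_i\le C\sum_{l\le i}2^{l-i}\alpha_l'.
$$
Passing from $(q_i)$ to the admissible sequence $1+\min_{l\le i}(q_l+2(i-l))$, we get $Y(\alpha)\le CY(\alpha')$.

In the other direction, for $n\in J_{-i}(1)$ we have $2^{-i-1}<u_n\le2^{-i-2}+N_{i+1}2^{sn}$. Hence $L_i\le C(i+1+\log N_{i+1})$, and
$$
\alpha_i'\le C\alpha_{i+1}+C2^{-i}\sqrt{i+1}.
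$$
Passing from $(q_i)$ to $1+\min(q_{i+1},i+1)$, we get $Y(\alpha')\le CY(\alpha)+C\le CY(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th44}]
If $\YY<\infty$, Theorems~\ref{th41} and~\ref{th43} show that the content of $\{V_r\nu>P\}$ tends to zero as $P\to\infty$. The limit exists wherever $V_r\nu$ is finite. This proves part I.

Let $\YY=\infty$. Let $\mu$ be the measure of Section~7 for $h(t)=t^s$ and $M=1$, and put $E=\supp\mu$. Denote by $\nu_N$ an atomic measure with the masses $m_j$, $j>N$. The numbers $N_i$ for the whole list exceed those for $\nu_N$ by at most $N$. Hence $\YY(\nu_N)=\infty$, and $\Mh(\nu_N,P)=\infty$ for every $P$.

For $P\ge\|\nu_N\|$, the measure $\nu_N/P$ has $\HH\le1$ and $\BB\le2$. By Lemma~\ref{le32} it also has $\NN(1)>D$, so Lemma~\ref{le83} applies. The resulting placement lies at a positive distance from $E$. We may therefore keep only finitely many of the atoms and separate them slightly. This yields a finite sum $\lambda$ of some of the masses $m_j$, $j>N$, located at distinct points off $E$, with $\mu\{|T\lambda|>P\}\ge c$.

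We construct such sums $\lambda_1,\lambda_2,\dots$ inductively, with disjoint sets of indices and disjoint supports. At step $k$ we take
$$
P=P_k\ge k+\sum_{l<k}\sup_E|T\lambda_l|.
$$
Then we choose $\e_k<1$ smaller than the distance from $E$ to the supports of $\lambda_1,\dots,\lambda_k$. All later steps use only masses from a tail whose sum is at most $\e_k^s$. The unused masses are placed at distinct new points at distance greater than 1 from $E$.

Let $\nu$ be the resulting measure. If $x\in E$ and $|T\lambda_k(x)|>P_k$, then
$$
|T_{\e_k}\nu(x)|\ge k-C(1+\|\nu\|).
$$
The set of points for which this happens for infinitely many $k$ has $\mu$-measure at least $c$. By Lemma~\ref{le71}, its $s$-dimensional Hausdorff measure is positive.
\end{proof}

\end{document}
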